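\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\PH}{\mathscr{P}}
\newcommand{\seq}{\subseteq}
\newcommand{\pperp}{{\perp\perp}}
\newcommand{\Gp}{G^{\mathrm{p}}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Cp}{Cp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coz}{coz}

\title[Projectable hulls without a unit]{Projectable hulls of Archimedean lattice-groups without a unit, through one-dimensional spaces over minimal spectra}
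\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06F20; Secondary 06F25, 46A40, 54D35}
\keywords{Lattice-ordered group, projectable hull, minimal prime ideal, Yosida representation, zero-dimensional space, epicomplete group}

\begin{document}

\begin{abstract}
Ball, Marra, McNeill and Pedrini obtained the projectable hull of an Archimedean lattice-group $G$ with a strong unit by patching together elements of $G$ over the clopen subsets of a zero-dimensional compactification $w_GZ_G$ of its minimal spectrum. Hager and McGovern extended this to weak units. We remove the unit altogether. Every Archimedean lattice-group $G$ has a canonical representation by homogeneous extended-real-valued functions on a compact space $\Omega_G$ of dimension at most one, whose space of connected components is $w_GZ_G$, and patching over the clopen subsets of $\Omega_G$ yields the projectable hull. We then determine when some zero-dimensional compact space can replace $\Omega_G$. This is possible for countable groups, for strongly projectable groups, and for reduced $f$-rings. It is impossible for a group of cardinality $\aleph_1$, and for a Dedekind $\sigma$-complete Riesz space. The latter is an epicomplete group with no compatible reduced $f$-ring multiplication, constructed in ZFC. Hager had obtained such groups under an additional set-theoretic hypothesis.
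\end{abstract}

\maketitle

\section{Introduction}

Yosida \cite{Yosida} showed in 1941 that a strong unit turns an Archimedean Riesz space, canonically, into a space of continuous functions. His theorem extends to Archimedean lattice-ordered groups (\emph{$\ell$-groups}, for short) with a weak unit, if the functions may take infinite values on nowhere dense sets. When there is no unit, the classical representations \cite{JK,Bernau} begin by choosing a maximal orthogonal family, and the functions obtained depend on that choice.

The theory of the \emph{projectable hull}, the least essential extension in which all principal polars are direct summands, is divided in the same way. The algebraic constructions of Chambless \cite{Chambless}, Conrad \cite{Conrad} and Bleier \cite{Bleier} need no unit. The explicit functional construction of Ball, Marra, McNeill and Pedrini \cite[Theorem 5.1]{BMMP} needs a strong one. They represent $G$ on a zero-dimensional compactification $w_GZ_G$ of its space $Z_G$ of minimal prime ideals. They then prove that the hull consists of the functions that agree with an element of $G$ on each block of a finite partition into clopen sets. Hager and McGovern \cite{HM1,HM2} extended this description to groups with a weak unit, and theirs is the most general result of this kind known to us. Here we treat all Archimedean $\ell$-groups. No wider class is possible, because groups of almost finite functions are Archimedean.

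\begin{notation}
All $\ell$-groups are Abelian and non-zero, and $G$ always denotes an Archimedean one. No unit is assumed. We write $W$, or $W_G$, for $w_GZ_G$; the definition is recalled in Subsection \ref{ss:min}. We put $\Rb:=[-\infty,+\infty]$. For a space $Y$, we write $\Cp Y$ for its Boolean algebra of clopen sets, and $\D(Y)$ for the set of continuous functions $Y\to\Rb$ that are finite on a dense set. Compact spaces are Hausdorff, and $\chi_K$ is the characteristic function of $K$.
\end{notation}

Each point $w\in W$ determines a totally ordered quotient of $G$. The role of a unit is to select, continuously in $w$, one scale on which to measure the elements of that quotient. We keep all the scales instead. Together they form a compact space $\Omega_G$ with a map
\[
q\colon\Omega_G\twoheadrightarrow W
\]
whose fibres are connected and totally ordered. In Theorem \ref{t:rep} we show that $\dim\Omega_G\leq1$, that $G$ embeds into $\D(\Omega_G)$, and that this representation has a uniqueness property like Yosida's. Our main result, Theorem \ref{t:main}, says that \emph{the functions that agree with an element of $G$ on each block of a finite clopen partition of $\Omega_G$ form the projectable hull of $G$}. A unit gives a section of $q$, and restricting to it returns the descriptions in \cite{BMMP,HM1,HM2}; see Corollary \ref{c:unit}.

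The extra dimension cannot be avoided. Theorem \ref{t:descent} shows that the patching construction yields the hull on \emph{some} compact zero-dimensional space exactly when $q$ has a suitably non-degenerate section, and that it then works on $W$ itself. Theorem \ref{t:sufficient} supplies such sections for three classes of groups without a unit. Examples \ref{ex:omega} and \ref{ex:tree} show that they need not exist.

The second example also bears on a question about \emph{epicomplete} Archimedean $\ell$-groups, that is, those which are divisible and both conditionally and laterally $\sigma$-complete \cite{BH}. Must such a group carry a compatible reduced $f$-ring multiplication? Hager \cite{Hager} gave a negative answer under a set-theoretic condition weaker than the Continuum Hypothesis, and conjectured that a negative answer implies that condition. Corollary \ref{c:epi} gives the negative answer in ZFC.

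Several ingredients are old. The ratios of Section \ref{s:rep} are Nakano's relative spectra \cite{Nakano}, and the use of homogeneous functions in the absence of a unit is familiar from Baker--Beynon duality \cite{Beynon}. Section \ref{s:pieces} is in substance the direct limit of \cite{Chambless}, written in the sheaf-theoretic manner of \cite{Keimel}. We prove it in full but claim no novelty for it. The idea behind the examples, that of attaching incompatible weights to overlapping sets, goes back to Conrad and Martinez \cite{CM}; see also \cite{HJ,Hager}.

\section{Preliminaries}

\subsection{Polars and hulls}
We refer to \cite{BKW} for background. Elements $g,h$ of an $\ell$-group $A$ are \emph{orthogonal} if $|g|\wedge|h|=0$. The \emph{polar} $T^\perp$ of $T\seq A$ consists of the elements orthogonal to all of $T$. The group $A$ is \emph{projectable} if $A=g^{\pperp}\oplus g^\perp$ for each $g\in A$, and \emph{strongly projectable} if $A=P\oplus P^\perp$ for each polar $P$. An extension $G\leq H$ is \emph{essential} if for each $0<h\in H$ there are $0<g\in G$ and $n\geq1$ with $g\leq nh$.

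\begin{definition}
An essential extension $G\leq K$ is a \emph{projectable hull} if $K$ is projectable, and every essential embedding of $G$ into a projectable $\ell$-group $H$ extends to an embedding $K\to H$.
\end{definition}

This is the definition used in \cite{BMMP}, with the units omitted.

\subsection{The compactified minimal spectrum}\label{ss:min}
This subsection does not use the Archimedean property. For $g\in G$ let $\Ss(g):=\{\p\in Z_G\mid g\notin\p\}$. The minimal primes intersect in $\{0\}$, and the sets $\Ss(g)$ are clopen and form a base for the topology of $Z_G$ \cite[3.4.13, 10.2.1]{BKW}. As in \cite{BMMP}, $W=w_GZ_G$ is the Stone space of the Boolean algebra of subsets of $Z_G$ that they generate. It contains $Z_G$ as a dense subspace. We write $[g]$, or $[g]_G$, for the clopen subset of $W$ corresponding to $\Ss(g)$. Thus the sets $[g]$ generate $\Cp W$.

\begin{lemma}\label{l:supports}
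Let $g,h\in G$ and $a,b\in G^+$.
\begin{enumerate}
\item We have $[g]=[|g|]$, $[g+h]\seq[g]\cup[h]$, $[a\wedge b]=[a]\cap[b]$ and $[a\vee b]=[a]\cup[b]$. Also, $[g]=\varnothing$ if and only if $g=0$.
\item Each non-empty open subset of $W$ contains $[c]$ for some $c>0$.
\item If $G\leq H$ is essential, there is an injective Boolean homomorphism $\theta\colon\Cp W_G\to\Cp W_H$ with $\theta[g]_G=[g]_H$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions in (1) hold for the sets $\Ss(g)$. For (2), a non-empty clopen subset of $W$ corresponds to a non-empty open subset of $Z_G$, and the latter contains a non-empty $\Ss(c)$.

By (1) and (2), $[a]_G\not\seq[b]_G$ if and only if some $c\in G^+$ satisfies $c\wedge b=0$ and $c\wedge a\neq0$. The same holds in $H$. If there is such a $c$ in $H$, any $c'\in G$ with $0<c'\leq n(c\wedge a)$ has the same two properties. Hence $[a]_G\seq[b]_G$ if and only if $[a]_H\seq[b]_H$. Similarly, $[b]_G=W_G$ if and only if $[b]_H=W_H$. By (1), a finite intersection of generators and complements of generators is therefore empty in $W_G$ exactly when the corresponding intersection is empty in $W_H$. This is Sikorski's criterion \cite[\S5]{Kop} for the map on generators to extend to a Boolean embedding.
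\end{proof}

For $w\in W$ put $\p_w:=\{g\in G\mid w\notin[g]\}$. This is an ideal. The quotient $G/\p_w$ is totally ordered, because $[g^+]\cap[g^-]=\varnothing$. We write $g(w)$ for the class of $g$ in $G/\p_w$. Then $G$ embeds into $\prod_{w}G/\p_w$, and
\begin{equation}\label{e:clopen}
\{w\mid g(w)\leq h(w)\}=W\setminus[(g-h)^+]\quad\text{is clopen.}
\end{equation}
The set $W^\circ:=\bigcup_{g}[g]$ is open and dense in $W$. It omits at most one point, since the sets $[g]$ separate points. If that point exists we call it $\infty$; it satisfies $\p_\infty=G$. If $u$ is a weak unit, then $[u]=W$ by Lemma \ref{l:supports}(2).

\subsection{Extended characters and representations}
An \emph{extended character} of $G$ is a map $x\colon G\to\Rb$ such that
\[
x(-g)=-x(g),\qquad x(g\vee h)=\max\{x(g),x(h)\},\qquad x(g+h)=x(g)+x(h),
\]
where the last equation is required only if $\{x(g),x(h)\}\neq\{-\infty,+\infty\}$. These conditions define a closed subset of $\Rb^{\,G}$. An extended character is order-preserving, satisfies $x(ng)=nx(g)$ for $n\geq1$, and is determined by its restriction to $G^+$. If it vanishes on an ideal $\p$, it induces an extended character of $G/\p$.

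A \emph{representation} of $G$ on a compact space $Y$ is an injection $\rho\colon G\to\D(Y)$ such that $g\mapsto\rho(g)(y)$ is an extended character for each $y\in Y$. By continuity, this is the usual notion of an isomorphism onto an $\ell$-group in $\D(Y)$. Note that $\rho(g)$ and $\rho(h)$ agree on an open set if and only if $\rho(g-h)$ vanishes there.

\begin{definition}\label{d:P}
Given a representation $\rho$ on $Y$, let $\PH(\rho)$ be the set of functions $\sum_i\rho(g_i)\chi_{K_i}$, where $\{K_i\}$ is a finite clopen partition of $Y$ and $g_i\in G$. Here $\pm\infty\cdot0=0$.
\end{definition}

Computing blockwise on common refinements, one sees that $\PH(\rho)$ is an $\ell$-group in $\D(Y)$. It is the one generated by the products $\rho(g)\chi_K$ with $g\in G$ and $K\in\Cp Y$.

A \emph{representation over $W$} is a representation $\rho$ on a compact space $Y$, together with a continuous map $\tau\colon Y\to W$, such that each $\rho(g)$ vanishes outside $\tau^{-1}[g]$.

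\section{Representing an $\ell$-group over its minimal spectrum}\label{s:rep}

Let $a\in G^+$, $w\in[a]$ and $g\in G$. Since $a(w)>0$ in a totally ordered group, we may define
\[
(g:a)(w):=\inf\{m/n\mid ng(w)\leq ma(w)\}=\sup\{m/n\mid ng(w)\geq ma(w)\}\in\Rb,
\]
where $m$ ranges over the integers and $n$ over the positive integers.

\begin{lemma}\label{l:ratio}
Let $a\in G^+$ and $g\in G$.
\begin{enumerate}
\item The function $(g:a)\colon[a]\to\Rb$ is continuous.
\item For $w\in[a]$, the map $(\,\cdot:a)(w)$ is an extended character that vanishes on $\p_w$ and sends $a$ to $1$.
\item If an extended character $x$ vanishes on $\p_w$ and $0<x(a)<+\infty$, then $w\in[a]$ and $x=x(a)\,(\,\cdot:a)(w)$.
\item The function $(g:a)$ is finite on a dense open subset of $[a]$. It is finite and non-zero on a dense open subset of $[a]\cap[g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{e:clopen} and the two formulas for $(g:a)$, the sets where $(g:a)<r$ and where $(g:a)>r$ are unions of clopen sets.

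(2) The ratio is an odd, order-preserving function of $g(w)$, so it preserves maxima. Adding the inequalities $ng(w)\leq ma(w)$ and $nh(w)\leq m'a(w)$ gives $(g+h:a)\leq(g:a)+(h:a)$ wherever the sum is defined. Applying this to $-g$ and $-h$ gives the reverse inequality. The rest is clear.

(3) We have $a\notin\p_w$. If $ng(w)\leq ma(w)$, then $x(g)\leq(m/n)x(a)$, and likewise with both inequalities reversed.

(4) Suppose that $(|g|:a)=+\infty$ on a non-empty open subset of $[a]$, and choose $b>0$ with $[b]$ inside that set. For every $n$ we have $n(a\wedge b)(w)\leq|g|(w)$ at each $w\in[b]$, and trivially at each $w\notin[b]$. Thus $n(a\wedge b)\leq|g|$ for all $n$. As $G$ is Archimedean, $a\wedge b=0$, which contradicts $\varnothing\neq[b]\seq[a]$. The second statement follows, because on $[a]\cap[g]$ the function $(g:a)$ vanishes exactly where $(a:|g|)$ is infinite.
\end{proof}

\begin{definition}
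We set
\[
\Omega_G:=\{(w,x)\in W\times\Rb^{\,G}\mid x\text{ is an extended character vanishing on }\p_w\},
\]
with the topology inherited from the product. We put $q(w,x):=w$ and $\widehat g(w,x):=x(g)$. A point $(w,x)$ is \emph{proper} if $0<x(a)<+\infty$ for some $a\in G^+$.
\end{definition}

For each $g$, the condition ``$w\in[g]$ or $x(g)=0$'' is closed. Hence $\Omega_G$ is compact. The map $q$ is onto, since $(w,0)\in\Omega_G$. The multiplicative group $(0,+\infty)$ acts by $t(w,x):=(w,tx)$, and each $\widehat g$ is continuous and homogeneous for this action. By Lemma \ref{l:ratio}, the maps
\[
\sigma_{a,t}\colon[a]\to\Omega_G,\qquad\sigma_{a,t}(w):=\bigl(w,\,t\,(\,\cdot:a)(w)\bigr)\qquad(a>0,\ 0<t<+\infty)
\]
are continuous local sections of $q$, and their values are precisely the proper points.

\begin{lemma}\label{l:fibres}
Order the fibre $q^{-1}(w)$ by setting $x\leq y$ if $x(a)\leq y(a)$ for all $a\in G^+$. This order is total and induces the topology of the fibre. The fibre is connected. Moreover, the proper points are dense in $\Omega_G$.
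\end{lemma}

\begin{proof}
Let $x\neq y$ lie in the fibre. After interchanging them if necessary, there are $a\in G^+$ and a real $t$ with $x(a)<t<y(a)$. Then $t>0$ and $w\in[a]$. Put $z:=t\,(\,\cdot:a)(w)$, and let $b\in G^+$.

If $m/n>(b:a)(w)$, then $nb(w)\leq ma(w)$, so $x(b)\leq(m/n)x(a)\leq(m/n)t$. Hence $x(b)\leq z(b)$. If $0<m/n<(b:a)(w)$, then $y(b)\geq(m/n)y(a)\geq(m/n)t$. Hence $z(b)\leq y(b)$. Thus $x<z<y$. So the order is total, and there is a proper point strictly between any two distinct points.

The ray $\{y\mid y>x\}=\bigcup_{a\in G^+}\{y\mid y(a)>x(a)\}$ is open, and so is $\{y\mid y<x\}$. The order topology is therefore a Hausdorff topology coarser than the given compact one, and the two coincide. A compact, densely ordered space is connected.

If $w\in[a]$, the fibre contains the distinct points $\sigma_{a,1}(w)$ and $\sigma_{a,2}(w)$, so its proper points are dense in it. The closure of the set of proper points thus contains $q^{-1}(W^\circ)$. Its image under $q$ is closed, hence is all of $W$. Since the fibre over $\infty$ is a single point, the closure is $\Omega_G$.
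\end{proof}

\begin{theorem}\label{t:rep}
Let $G$ be an Archimedean $\ell$-group.
\begin{enumerate}
\item The connected components of $\Omega_G$ are the fibres of $q$, and its clopen subsets are the sets $q^{-1}(C)$ with $C\in\Cp W$. Its covering dimension is at most $1$.
\item The map $g\mapsto\widehat g$, together with $q$, is a representation of $G$ over $W$.
\item Let $(\rho,\tau)$ be a representation of $G$ over $W$ on a space $Y$. There is a unique continuous $\Phi\colon Y\to\Omega_G$ with $q\circ\Phi=\tau$ and $\widehat g\circ\Phi=\rho(g)$ for all $g$. Suppose in addition that $\rho(G)$ separates the points of each fibre of $\tau$, and that $(0,+\infty)$ acts on $Y$ with $\tau(ty)=\tau(y)$ and $\rho(g)(ty)=t\rho(g)(y)$. Then $\Phi$ is a homeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $q$ is a closed surjection with connected fibres onto a zero-dimensional space. This gives the first sentence.

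Let $\mathscr U$ be a finite open cover of $\Omega_G$, and let $w\in W$. Take a minimal finite cover of the fibre $q^{-1}(w)$ by open intervals refining $\mathscr U$. No point lies in three of these intervals. Shrink them to a closed cover of the fibre. By normality, enlarge the closed sets to open subsets of $\Omega_G$ that still refine $\mathscr U$ and of which no three meet \cite[\S7.1]{Eng}. As $q$ is closed, their union contains $q^{-1}(C)$ for some clopen $C\ni w$. Now partition $W$ into finitely many clopen sets, each inside such a $C$, and restrict the corresponding families to the preimages of the blocks. The result is an open cover refining $\mathscr U$ in which no three members meet.

(2) Let $O\seq\Omega_G$ be open and non-empty. It contains a proper point, so some $\sigma_{a,t}^{-1}(O)$ is a non-empty open subset of $[a]$. Since $\widehat g\circ\sigma_{a,t}=t\,(g:a)$, Lemma \ref{l:ratio}(4) shows that $\widehat g$ is finite somewhere in $O$. Thus $\widehat g\in\D(\Omega_G)$. If $g\neq0$, then $\widehat g$ takes the value $1$ or $-1$ at $\sigma_{|g|,1}(w)$ for $w\in[g]$. Hence $g\mapsto\widehat g$ is injective. The remaining conditions hold by the definition of $\Omega_G$.

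(3) We must put $\Phi(y):=(\tau(y),\rho(\,\cdot\,)(y))$, and this is a continuous map into $\Omega_G$. Under the additional hypotheses, $\Phi$ is injective and $\Phi(Y)$ is closed and invariant under the action.

Fix $a>0$ and a non-empty open $O\seq[a]$. Choose $b>0$ with $[b]\seq O$. Replacing $b$ by $a\wedge b$, we may assume $b\leq a$. The non-empty open set where $\rho(b)>0$ contains a point $y$ at which $\rho(a)$ is finite. Then $\tau(y)\in O$ and $0<\rho(a)(y)<+\infty$. By Lemma \ref{l:ratio}(3) and invariance, $\sigma_{a,t}(\tau(y))\in\Phi(Y)$ for all $t$. So the closed set $\sigma_{a,t}^{-1}(\Phi(Y))$ is dense in $[a]$, and therefore equals $[a]$. Thus $\Phi(Y)$ contains all proper points, and $\Phi$ is onto by Lemma \ref{l:fibres}.
\end{proof}

\section{The piecewise elements of an $\ell$-group}\label{s:pieces}

This section, like Subsection \ref{ss:min}, applies to any Abelian $\ell$-group. For $f\in\prod_wG/\p_w$ and $C\in\Cp W$, let $f\chi_C$ be the element that equals $f$ on $C$ and $0$ elsewhere. Let $\Gp$ be the $\ell$-subgroup of the product consisting of all elements
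\[
f=\textstyle\sum_ig_i\chi_{C_i},\qquad g_i\in G,\quad\{C_i\}\text{ a finite clopen partition of }W.
\]
The set $\supp f:=\{w\mid f(w)\neq0\}=\bigcup_i(C_i\cap[g_i])$ is clopen. Two elements of $\Gp$ are orthogonal exactly when their supports are disjoint.

\begin{lemma}\label{l:minimal}
The group $\Gp$ is a projectable essential extension of $G$. No proper projectable $\ell$-subgroup of $\Gp$ contains $G$. In particular, $\Gp=G$ if $G$ is projectable.
\end{lemma}

\begin{proof}
For $f,h\in\Gp$ and $C:=\supp f$, the sum $h=h\chi_C+h\chi_{W\setminus C}$ decomposes $h$ along $f^{\pperp}$ and $f^\perp$. So $\Gp$ is projectable. If $f=\sum_ig_i\chi_{C_i}>0$, choose $i$ and $a>0$ with $[a]\seq C_i\cap[g_i]$. Then $g_i(w)>0$ on $[a]$, so $0<a\wedge g_i^+\leq f$. Hence the extension is essential.

Let $G\leq K\leq\Gp$ with $K$ projectable, and let $k\in K$ and $a\in G^+$. Write $k=k_1+k_2$ with $k_1\in a^{\pperp}$ and $k_2\in a^\perp$, the polars being computed in $K$. Then $\supp k_2$ misses $[a]$. Also $\supp k_1\seq[a]$, for otherwise $\supp k_1\setminus[a]$ would contain some $[b]$ with $b>0$, and $b$ would be orthogonal to $a$ but not to $k_1$. Thus $k\chi_{[a]}=k_1\in K$. The clopen sets $C$ with $K\chi_C\seq K$ form a Boolean subalgebra of $\Cp W$ containing every $[a]$. So all clopen sets have this property, and $K=\Gp$.
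\end{proof}

\begin{lemma}\label{l:hull}
The extension $G\leq\Gp$ is a projectable hull, and every projectable hull of $G$ is isomorphic to it over $G$.
\end{lemma}

\begin{proof}
Let $G\leq H$ be essential with $H$ projectable, and take $\theta$ from Lemma \ref{l:supports}(3). Define
\[
\varphi\Bigl(\sum_ig_i\chi_{C_i}\Bigr):=\sum_ig_i\chi_{\theta C_i}\in H^{\mathrm p}=H.
\]
Refining the partition does not change the right-hand side. Moreover,
\[
g\chi_C=0\iff C\cap[g]_G=\varnothing\iff\theta C\cap[g]_H=\varnothing\iff g\chi_{\theta C}=0.
\]
On writing two elements over a common partition, we see that $\varphi$ is well defined, is injective, and preserves the operations. It fixes $G$.

Any projectable hull of $G$ embeds over $G$ into $\Gp$, and the embedding is onto by Lemma \ref{l:minimal}.
\end{proof}

\section{The projectable hull as a group of functions}

\begin{lemma}\label{l:transfer}
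Let $(\rho,\tau)$ be a representation of $G$ over $W$ on a space $Y$. If every clopen subset of $Y$ has the form $\tau^{-1}(C)$ with $C\in\Cp W$, then $\rho\colon G\to\PH(\rho)$ is the projectable hull of $G$.
\end{lemma}

\begin{proof}
We first show that $g\chi_C=0$ if and only if $\rho(g)$ vanishes on $\tau^{-1}(C)$. If $C\cap[g]=\varnothing$, then $\rho(g)$ vanishes there by the definition of a representation over $W$. Otherwise, choose $0<b\leq|g|$ with $[b]\seq C\cap[g]$, and a point $y$ with $\rho(b)(y)>0$. Then $\tau(y)\in[b]\seq C$ and $\rho(g)(y)\neq0$.

It follows, as in Lemma \ref{l:hull}, that
\[
\sum_ig_i\chi_{C_i}\longmapsto\sum_i\rho(g_i)\chi_{\tau^{-1}(C_i)}
\]
is a well-defined embedding $\Gp\to\PH(\rho)$ extending $\rho$. The closed set $\tau(Y)$ meets every $[b]$ with $b>0$, so $\tau$ is onto. Hence every finite clopen partition of $Y$ is the preimage of one of $W$, and the embedding is onto. Now apply Lemma \ref{l:hull}.
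\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
Let $G$ be any Archimedean $\ell$-group. The functions in $\D(\Omega_G)$ of the form
\[
\sum_{i=1}^l\widehat{g_i}\,\chi_{K_i},\qquad g_i\in G,\quad\{K_i\}_{i=1}^l\text{ a clopen partition of }\Omega_G,
\]
constitute an $\ell$-group, and the embedding $g\mapsto\widehat g$ of $G$ into it is the projectable hull of $G$.
\end{theorem}

\begin{proof}
By parts (1) and (2) of Theorem \ref{t:rep}, the representation $(\,\widehat{\cdot}\,,q)$ satisfies the hypotheses of Lemma \ref{l:transfer}.
\end{proof}

The known unital results are its restrictions to a section of $q$.

\begin{corollary}[\cite{BMMP,HM1,HM2}]\label{c:unit}
Let $u$ be a weak unit of $G$, and put $\rho(g):=\widehat g\circ\sigma_{u,1}=(g:u)$. Then $\rho\colon G\to\PH(\rho)\seq\D(W)$ is the projectable hull. If $u$ is a strong unit, then $\PH(\rho)$ is the $\ell$-group of real-valued functions generated by $\rho(G)$ and the characteristic functions of clopen sets.
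\end{corollary}

\begin{proof}
Since $[u]=W$, Lemma \ref{l:ratio} shows that $(\rho,\mathrm{id}_W)$ is a representation over $W$. So Lemma \ref{l:transfer} applies. If $u$ is strong, each $\rho(g)$ is bounded. We then have $\chi_K=\rho(u)\chi_K$, and $\rho(g)\chi_K=(\rho(g^+)\wedge n\chi_K)-(\rho(g^-)\wedge n\chi_K)$ for large $n$.
\end{proof}

For a strong unit $u$ and $\p\in Z_G$, the map $(\,\cdot:u)(\p)$ is the unital homomorphism $G\to\R$ that vanishes on $\p$. So $(g:u)$ is the function denoted $g^\sharp$ in \cite{BMMP}.

\section{Descent to zero-dimensional spaces}

We now ask when the fibres of $q$ can be dispensed with. We allow any compact zero-dimensional space, whether or not it is related to $Z_G$.

\begin{theorem}\label{t:descent}
For an Archimedean $\ell$-group $G$, the following are equivalent.
\begin{enumerate}
\item There is a representation $\rho$ of $G$ on a compact zero-dimensional space such that $\rho\colon G\to\PH(\rho)$ is the projectable hull.
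\item The map $q$ has a continuous section $s$ such that $s(w)$ is proper for a dense set of points $w$.
\item There is a representation $\rho$ of $G$ on $W$ such that each $\rho(g)$ vanishes outside $[g]$.
\end{enumerate}
For any $\rho$ as in \textup{(3)}, the group $\PH(\rho)$ is the projectable hull of $G$.
\end{theorem}

When these conditions hold we say that $G$ \emph{descends}. In (2) it suffices to construct $s$ over $W^\circ$. Indeed, setting $s(\infty):=(\infty,0)$ preserves continuity, because $\widehat g\circ s$ vanishes on the neighbourhood $W\setminus[g]$ of $\infty$.

\begin{proof}
The last sentence, and with it (3)$\Rightarrow$(1), is Lemma \ref{l:transfer} with $\tau=\mathrm{id}_W$.

\smallskip\noindent(2)$\Rightarrow$(3). Put $\rho(g):=\widehat g\circ s$. Every non-empty open subset of $W$ contains a non-empty open set $O$ on which $0<\rho(a)<+\infty$, for some $a\in G^+$. By Lemma \ref{l:ratio}(3), $O\seq[a]$ and $\rho(g)=\rho(a)\,(g:a)$ on $O$. By Lemma \ref{l:ratio}(4), $\rho(g)$ is finite somewhere in $O$, so $\rho(g)\in\D(W)$. If $g\neq0$, take $O\seq[g]$; the same lemma gives $\rho(g)\neq0$. Thus $\rho$ is a representation as required.

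\smallskip\noindent(1)$\Rightarrow$(2). Let $Y$ be the space in (1). By Lemma \ref{l:hull}, $\rho$ extends to an isomorphism $\Gp\to\PH(\rho)$, which we also call $\rho$. For $0<a\in\Gp$ and $K\in\Cp Y$, let $a_K\in\Gp$ be the element with $\rho(a_K)=\rho(a)\chi_K$. Write $\coz\rho(a)$ for the set where $\rho(a)\neq0$.

\begin{claim}\label{cl:eta}
There is a continuous map $\eta\colon W^\circ\to Y$ such that $\eta(\supp a)$ is the closure of $\coz\rho(a)$ whenever $0<a\in\Gp$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:eta}]
We have $a_{K\cap L}=a_K\wedge a_L$, $a_{K\cup L}=a_K\vee a_L$, $a_\varnothing=0$ and $a_Y=a$. So $K\mapsto\supp a_K$ is a Boolean homomorphism $\Cp Y\to\Cp(\supp a)$. By Stone duality there is a continuous $\eta_a\colon\supp a\to Y$ with $\eta_a^{-1}(K)=\supp a_K$ for all $K$.

If $0<a\leq b$, then $a_K=a\wedge b_K$, so $\eta_a$ is the restriction of $\eta_b$. The open sets $\supp a$ form a directed cover of $W^\circ$. Hence the maps $\eta_a$ glue to a continuous map $\eta$.

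A clopen set $K$ meets $\eta(\supp a)$ if and only if $a_K\neq0$, that is, if and only if $K$ meets $\coz\rho(a)$. Since $\eta(\supp a)$ is compact and $Y$ is zero-dimensional, the claim follows.
\end{proof}

For $w\in W^\circ$ define the extended character $x_w(g):=\rho(g)(\eta(w))$. It depends continuously on $w$. We check that it vanishes on $\p_w$. Let $w\notin[g]$, choose $b\in G^+$ with $w\in[b]$, and put $a:=b\chi_{W\setminus[g]}$. Then $w\in\supp a$, and $a$ is orthogonal to $g$. So $\rho(g)$ vanishes on $\coz\rho(a)$, and hence on its closure, which contains $\eta(w)$. Thus $s(w):=(w,x_w)$ is a continuous section over $W^\circ$.

Finally, let $0<a\in G$. The function $\rho(a)$ takes a finite positive value at some point, and by the claim this point is $\eta(w)$ for some $w\in[a]$. Then $s(w)$ is proper. By Lemma \ref{l:supports}(2), such points $w$ are dense.
\end{proof}

\begin{theorem}\label{t:sufficient}
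An Archimedean $\ell$-group $G$ descends in each of the following cases.
\begin{enumerate}
\item The space $W^\circ$ is paracompact. This holds if $G$ is countable or has a weak unit.
\item $G$ is strongly projectable. This holds if $G$ is Dedekind complete.
\item $G$ is the underlying $\ell$-group of a reduced $f$-ring, with or without an identity.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we construct a section over $W^\circ$ as in Theorem \ref{t:descent}(2).

(1) A locally compact paracompact space is a topological sum of $\sigma$-compact spaces \cite[5.1.27]{Eng}. Being zero-dimensional, $W^\circ$ is therefore a disjoint union of compact open sets $C_i$. By compactness, $C_i\seq[a_i]$ for some $a_i>0$. Let $s:=\sigma_{a_i,1}$ on $C_i$. If $G$ is countable or has a weak unit, then $W^\circ$ is $\sigma$-compact, hence paracompact.

(2) We first show that $W^\circ$ is extremally disconnected. It suffices to prove that each open $O\seq[a]$ has open closure. By Lemma \ref{l:supports}(2), the set $P:=\{g\mid[g]\cap O=\varnothing\}$ is the polar of $\{h\mid[h]\seq O\}$. Write $a=a_1+a_2$ with $a_1\in P$ and $a_2\in P^\perp$. Then $O\seq[a_2]$. If $O$ were not dense in $[a_2]$, some $h>0$ would have $[h]\seq[a_2]\setminus O$, and this $h\in P$ would not be orthogonal to $a_2$. So the closure of $O$ is $[a_2]$.

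Now take a maximal orthogonal family of elements $a_i>0$, and let $s:=\sigma_{a_i,1}$ on $[a_i]$. The union of the sets $[a_i]$ is dense. A continuous map from a dense subspace of an extremally disconnected Tychonoff space into a compact space extends continuously \cite[6M]{GJ}. The extension of $s$ to $W^\circ$ is a section, by density.

(3) Archimedean $f$-rings are commutative, and reduced $f$-rings are subdirect products of totally ordered rings without zero divisors \cite[Chapters 9 and 12]{BKW}. So for $h\in G$ and $b\in G^+$, the elements $hb$ and $|h|\wedge b$ are orthogonal to the same elements. By Lemma \ref{l:supports}, $[hb]=[h]\cap[b]$. Multiplication by $b$ is an $\ell$-endomorphism, so for $w\in[b]$ we have $g(w)\leq h(w)$ if and only if $(gb)(w)\leq(hb)(w)$. Consequently, for $a,b\in G^+$,
\[
(ga:a)=(gab:ab)=(gb:b)\quad\text{on }[a]\cap[b].
\]
Thus $x_w(g):=(ga:a)(w)$ does not depend on the choice of $a\in G^+$ with $w\in[a]$. It is an extended character vanishing on $\p_w$, and $w\mapsto(w,x_w)$ is continuous. By Lemma \ref{l:ratio}(4), $x_w(a)=(a^2:a)(w)$ is finite and non-zero on a dense subset of $[a]=[a^2]$.
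\end{proof}

\begin{remark}
The normalisation in (2) is the classical one, as in \cite{Bernau}. The one in (3) underlies Johnson's representation of reduced Archimedean $f$-rings \cite{Johnson}.
\end{remark}

\section{Examples}

We give two groups that do not descend. For them, by Theorem \ref{t:descent}, no compact space of dimension zero can replace $\Omega_G$ in Theorem \ref{t:main}. Example \ref{ex:omega} shows that ``countable'' in Theorem \ref{t:sufficient} cannot be weakened to ``of cardinality $\aleph_1$''. Example \ref{ex:tree} shows that ``Dedekind complete'' cannot be weakened to ``Dedekind $\sigma$-complete''. Both are constructed in ZFC.

Let $G$ be an $\ell$-subgroup of $\R^X$. Call a proper filter on $X$ \emph{decisive} if each $g\in G$ is either identically zero, or nowhere zero, on some member of the filter.

\begin{lemma}\label{l:weight}
Suppose that $G\leq\R^X$ contains $\chi_{\{\xi\}}$ for each $\xi\in X$, and that $G$ descends. Then there is a function $F\colon X\to(0,+\infty)$ such that, for every $g\in G$, the product $Fg$ converges in $\Rb$ along every decisive filter.
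\end{lemma}

\begin{proof}
The polar $\chi_{\{\xi\}}^\perp=\{g\mid g(\xi)=0\}$ is a prime ideal. It is contained in every prime that omits $\chi_{\{\xi\}}$. It is therefore minimal, and it is the only member of $\Ss(\chi_{\{\xi\}})$. So $[\chi_{\{\xi\}}]$ consists of a single isolated point $w_\xi$, and $w_\xi\in[g]$ if and only if $g(\xi)\neq0$.

Take $\rho$ as in Theorem \ref{t:descent}(3), and put $F(\xi):=\rho(\chi_{\{\xi\}})(w_\xi)$. This number is positive because $\rho$ is injective, and finite because $w_\xi$ is isolated. By Lemma \ref{l:ratio}(3), $\rho(g)(w_\xi)=F(\xi)g(\xi)$ for all $g$.

Let $\mathscr F$ be decisive. The clopen sets $C\seq W$ for which $\{\xi\mid w_\xi\in C\}$ or its complement lies in $\mathscr F$ form a Boolean algebra containing all the sets $[g]$. So every clopen set has this property, and $w_\xi$ converges in $W$ along $\mathscr F$. The lemma follows from the continuity of $\rho(g)$.
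\end{proof}

\begin{example}\label{ex:omega}
\emph{There is a projectable Archimedean $\ell$-group of cardinality $\aleph_1$ that does not descend.}

Fix injections $e_\alpha\colon\alpha\to\omega$, for $\alpha<\omega_1$, such that $e_\alpha$ and $e_\beta$ differ at only finitely many points of $\alpha$ whenever $\alpha<\beta$. Such a family is provided by the standard construction of an Aronszajn tree \cite[II.5.9]{Kunen}. Define $v_\alpha\colon\omega_1\to\R$ by
\[
v_\alpha(\xi):=\begin{cases}2^{e_\alpha(\xi)}&\text{if $\xi<\alpha$ is even},\\ 2^{-e_\alpha(\xi)}&\text{if $\xi<\alpha$ is odd},\\ 0&\text{if $\xi\geq\alpha$}.\end{cases}
\]
Let $G_\alpha$ consist of the functions that vanish outside $\alpha$ and are rational multiples of $v_\alpha$ on each block of some finite partition of $\alpha$ into intervals $[\gamma,\delta)$. This is a countable $\ell$-subgroup of $\R^{\omega_1}$. Since singletons are such intervals, $G_\alpha\seq G_\beta$ for $\alpha<\beta$. Put $G:=\bigcup_\alpha G_\alpha$.

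The group $G$ has cardinality $\aleph_1$ and contains every $\chi_{\{\xi\}}$. It is projectable, because $g,h\in G_\alpha$ implies $h\chi_{\coz g}\in G_\alpha$. Each $\coz g$ is a finite union of intervals $[\gamma,\delta)$. So for each limit ordinal $\delta<\omega_1$, the tails $[\gamma,\delta)$ generate a decisive filter.

Suppose that $G$ descends, and take $F$ from Lemma \ref{l:weight}. For each limit $\delta$, the function $Fv_\delta$ converges in $[0,+\infty]$ along the tails of $\delta$. So there are $\gamma<\delta$ and an integer $n$ such that either $Fv_\delta\leq n$ throughout $[\gamma,\delta)$, or $Fv_\delta\geq1$ throughout $[\gamma,\delta)$. By the Pressing Down Lemma, the same $\gamma$, the same $n$ and the same alternative serve for all $\delta$ in an unbounded set $S$.

In the first case, $2^{e_\delta(\xi)}\leq n/F(\xi)$ for $\delta\in S$ and even $\xi\in[\gamma,\delta)$. In the second, $2^{e_\delta(\xi)}\leq F(\xi)$ for $\delta\in S$ and odd $\xi\in[\gamma,\delta)$. Either way, there are an uncountable $A\seq\omega_1$ and a function $k\colon A\to\omega$ with $e_\delta(\xi)\leq k(\xi)$ whenever $\xi\in A$ and $\xi<\delta\in S$. Choose a countably infinite subset of $A$ on which $k$ is constant, and $\delta\in S$ above it. Then $e_\delta$ is bounded on an infinite set, which contradicts its injectivity.
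\end{example}

\begin{example}\label{ex:tree}
\emph{There is a Riesz space that is both Dedekind and laterally $\sigma$-complete, and does not descend.}

Let $T:=\bigcup_{\alpha<\omega_1}\{0,1\}^\alpha$. Each $b\in\{0,1\}^{\omega_1}$ determines a branch $B_b:=\{b{\restriction}\alpha\mid\alpha<\omega_1\}$, and distinct branches have countable intersection. Define $v_b\colon T\to\R$ to be zero outside $B_b$, and
\[
v_b(b{\restriction}\alpha):=1+b(\alpha).
\]
Let $E$ consist of those $f\colon T\to\R$ for which there are countable sets $J\seq\{0,1\}^{\omega_1}$ and $N\seq T$ such that
\begin{itemize}
\item $f$ vanishes outside $N\cup\bigcup_{b\in J}B_b$, and
\item for each $b\in J$, $f$ is a real multiple of $v_b$ on $B_b\setminus N$.
\end{itemize}
We may add countably many new branches to $J$, provided we add to $N$ their intersections with the old ones. Hence any countably many members of $E$ admit common $J$ and $N$, and $J$ may be taken to contain any given $b$. It follows that $E$ is a Riesz subspace of $\R^T$ closed under pointwise limits of sequences. So $E$ is Dedekind $\sigma$-complete and laterally $\sigma$-complete. It contains every $v_b$ and the characteristic function of every point. It also follows that the co-countable subsets of $B_b$ generate a decisive filter.

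Suppose that $E$ descends, and take $F$ from Lemma \ref{l:weight}. The filter just described is closed under countable intersections, and $\Rb$ is metrisable. So for every $b$, the function $Fv_b$ is constant on a co-countable subset of $B_b$.

Now define $b$ by recursion. For each even $\alpha$, put $b(\alpha):=0$, and then choose $b(\alpha+1)\in\{0,1\}$ so that
\[
F\bigl(b{\restriction}(\alpha+1)\bigr)\,\bigl(1+b(\alpha+1)\bigr)\neq F(b{\restriction}\alpha).
\]
This is possible because $F>0$. Then $Fv_b$ takes different values at $b{\restriction}\alpha$ and $b{\restriction}(\alpha+1)$ for every even $\alpha<\omega_1$, a contradiction.

Since each $v_b$ is bounded, the same argument applies to the bounded members of $E$. With the supremum norm, these form a Dedekind $\sigma$-complete Banach lattice that does not descend.
\end{example}

\begin{corollary}\label{c:epi}
It is a theorem of \textup{ZFC} that some epicomplete Archimedean $\ell$-group admits no compatible reduced $f$-ring multiplication.
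\end{corollary}

\begin{proof}
The group $E$ of Example \ref{ex:tree} is Archimedean, divisible, and conditionally and laterally $\sigma$-complete. If it had such a multiplication, it would descend by Theorem \ref{t:sufficient}(3).
\end{proof}

\begin{remark}
The converse conjectured in \cite{Hager} is therefore false in any model of ZFC in which the set-theoretic condition of that paper fails. The examples in \cite{Hager} also lack good representations, and are the closest precedent for Example \ref{ex:tree}. What makes an additional axiom unnecessary here is that the weight at a node records the direction the branch takes next. Each candidate $F$ can thus be defeated along a branch built from $F$ itself.
\end{remark}

\end{document}
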